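\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\dif}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\ind}{\mathbf 1}
\newcommand{\br}[1]{\langle #1\rangle}

\title{\textbf{Which kernels are heat kernels?\\ The embedding problem for non degenerate Brownian SDEs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

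\begin{document}
\maketitle

\begin{abstract}
For a non degenerate Brownian SDE on the torus $\T^d$, the known density and gradient estimates force the transition density between two fixed times to be positive, with singular values $O(\exp(-ck^{2/d}))$. We prove the converse for $d\ge2$: a Markov density which is entire of finite order and has these two properties is exactly the transition density of such an SDE, with H\"older coefficients and additive noise. In particular, every Markov kernel becomes a transition density after an arbitrarily small Gaussian smoothing on both sides. The converse fails in dimension one, and it fails for kernels which are merely $C^\infty$.
\end{abstract}

{\small\textbf{MSC 2020:} Primary: 60H10, 35K08; Secondary: 60J35, 93B05.}

\section{Introduction}

\subsection{Statement of the problem}

Consider the $d$-dimensional diffusion
\begin{equation}\label{SDE}
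\dif X_t=b(t,X_t)\dif t+\sigma(t,X_t)\dif W_t,\qquad 0\le t\le1 ,
\end{equation}
where $\sigma$ is bounded, uniformly elliptic and H\"older continuous in space. If $b$ is measurable, with $|b(t,0)|\le C$ and $|b(t,x)-b(t,y)|\le C(1+|x-y|)$, then Menozzi, Pesce and Zhang \cite[Theorem 1.2]{MPZ} proved that $X$ has a continuous transition density $p$ and that, for $0\le s<t\le1$,
\begin{equation}\label{MPZ}
\begin{gathered}
C^{-1}g_{1/\lambda}(t-s,\theta_{t,s}(x)-y)\le p(s,x,t,y)\le Cg_\lambda(t-s,\theta_{t,s}(x)-y),\\
|\nabla_xp(s,x,t,y)|\le C(t-s)^{-1/2}g_\lambda(t-s,\theta_{t,s}(x)-y).
\end{gathered}
\end{equation}
Here $g_\lambda(t,x)=t^{-d/2}\e^{-\lambda|x|^2/t}$ and $\theta$ is the flow of a mollification of $b$. These bounds continue a line of work going back to Aronson \cite{Ar}; see also \cite{DM} and, for recent developments, \cite{MP,XXZ}.

All these results give \emph{necessary} properties of a transition density. We are interested in whether anything else is true of it. In other words, given a Markov density $K(x,y)$, when can one find $b$ and $\sigma$ such that
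\[
p(0,x,1,y)=K(x,y)\qquad\text{for all }x,y\ ?
\]
This is the time-inhomogeneous \emph{embedding problem}. For finite Markov chains it goes back to Elfving \cite{El}, see also \cite{Ki,Go,Jo}, and there are serious obstructions, such as Goodman's inequality $0<\det K\le\prod_iK_{ii}$. For diffusions in dimension one the obstruction is total positivity \cite{KM}. We know of no characterization for diffusions in higher dimension.

We treat periodic coefficients, so that the state space is $\T^d=\R^d/(2\pi\Z)^d$. Then \eqref{MPZ} has two simple consequences for $K$: it is positive, and its singular values decay at least like those of the heat semigroup. Our main result says that for $d\ge2$, among entire kernels of finite order, there is no other obstruction.

The closest results concern backward uniqueness and bilinear control. Following Pli\'s \cite{Pl}, Miller \cite{Mi} constructed a parabolic equation with H\"older coefficients for which \emph{one} solution vanishes in finite time; see \cite{Ma,DP} for the optimal modulus of continuity. Rowan \cite{Ro} moves one solution of an advection-diffusion equation exactly from one Fourier mode to another, and in \cite{DL,ACU} one solution of a Fokker--Planck equation is steered by the drift. Eden, Kalantarov and Zelik \cite{EKZ} permute all the eigenvectors of an abstract parabolic equation, but their perturbation is not a differential operator. In the embedding problem a single local operator has to send \emph{every} initial datum exactly to a prescribed image, and the prescribed operator may have infinite rank.

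The proof has three steps. First, an exponentially small drift can prescribe any exponentially small perturbation of the heat semigroup on a finite block of Fourier modes. This uses the moment method \cite{FR} around an auxiliary trajectory, as in Coron's return method \cite{Co}. Second, we remove the uncontrolled effect of this drift on all the remaining modes. For this we borrow from Pli\'s the idea of reversing the decay rates of two modes by a time-dependent anisotropy. We then show that an operator prescribed at one frequency level is a product of true evolution operators and of few operators prescribed at much higher levels. The distance to the reachable set therefore satisfies a circular inequality, which forces it to vanish. Third, the low frequencies of $K$ are produced by a fast flow, in the spirit of \cite{BG}, designed to leave enough room for the high frequencies to pass.

The results are stated in Section \ref{results}. Section \ref{apriori} gathers the a priori estimates, Section \ref{exact} contains the first two steps, and Section \ref{proof} the third one and the conclusion. Section \ref{smooth} deals with $C^\infty$ kernels. The construction of the flow is postponed to Appendix \ref{app}.

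\subsection{Assumptions and Main Results}\label{results}

The coefficients in \eqref{SDE} are measurable and $2\pi$-periodic in space. Densities are taken with respect to the normalized Lebesgue measure of $\T^d$. We use the following assumptions.
\begin{enumerate}
\item[\bf(H)] The drift $b$ is bounded, and for some $\kappa_0\ge1$ and $\alpha\in(0,1)$,
\[
\kappa_0^{-1}I\le\sigma\sigma^*(t,x)\le\kappa_0I,\qquad|\sigma(t,x)-\sigma(t,y)|\le\kappa_0|x-y|^\alpha .
\]
\item[\bf(E$_\gamma$)] For some $C,c>0$, the Fourier coefficients of $K$ satisfy $|\widehat K(\xi,\eta)|\le C\exp(-c|\xi|^\gamma-c|\eta|^\gamma)$.
\end{enumerate}
Assumption {\bf(H)} is the periodic case of the setting of \cite{MPZ}. Assumption {\bf(E$_\gamma$)} holds for some $\gamma\in(1,2]$ exactly when $K$ extends to an entire function of finite order. A \emph{Markov density} is a continuous $K\ge0$ with $\int K(x,y)\dif y=1$ for all $x$. We identify it with the operator $Kf(x)=\int K(x,y)f(y)\dif y$ on $L^2(\T^d)$, whose singular values are $s_1(K)\ge s_2(K)\ge\cdots$.

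\begin{theorem}\label{main}
Let $d\ge2$ and let $K$ be a Markov density on $\T^d$ satisfying {\bf(E$_\gamma$)} for some $\gamma\in(1,2]$. The following are equivalent.
\begin{enumerate}
\item[(i)] (Embedding) $K=p(0,\cdot,1,\cdot)$ for some SDE \eqref{SDE} satisfying {\bf(H)}.
\item[(ii)] (Positivity and Weyl bound) $K>0$ everywhere, and there are $C,c>0$ such that
\begin{equation}\label{weyl}
s_k(K)\le C\exp(-ck^{2/d}),\qquad k\ge1 .
\end{equation}
\item[(iii)] (Embedding with additive noise) $K=p(0,\cdot,1,\cdot)$ for an SDE
\[
\dif X_t=b(t,X_t)\dif t+\sigma(t)\dif W_t,
\]
where $\sigma\in C^\beta([0,1])$ is invertible and $b\in C^\beta([0,1];C^m(\T^d))$ for every $m$. The exponent $\beta>0$ only depends on $d$ and $\gamma$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Let $d\ge2$, let $Q(x,\dif y)$ be any Markov kernel on $\T^d$ and let $\eps>0$. Then $\e^{\eps\Delta}Q\,\e^{\eps\Delta}$ is the transition density of an SDE as in Theorem \ref{main}(iii).
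\end{corollary}

Indeed, this kernel is positive and $|\widehat K(\xi,\eta)|\le\e^{-\eps|\xi|^2-\eps|\eta|^2}$, which gives {\bf(E$_2$)} and \eqref{weyl}. Some assumption beyond smoothness is needed in the theorem.

\begin{proposition}\label{counter}
For $d\ge2$ there is a $C^\infty$ Markov density on $\T^d$ which satisfies (ii) but not (i).
\end{proposition}

\begin{remark}
The theorem fails for $d=1$. On the circle, the path-switching argument of \cite{KM} gives $\det(p(0,x_i,1,y_j))_{i,j\le3}\ge0$ for cyclically ordered triples. The kernel $1+\frac12\cos(x+y)$ satisfies (ii) and violates this inequality at $x_i=y_i=2\pi i/3$.
\end{remark}

\begin{remark}
One cannot take $\beta=1$ in (iii), since Lemma \ref{lower} would then bound $s_k(K)$ from below by $C^{-1}\exp(-Ck^{2/d})$, whereas (ii) allows any faster decay. The exponent $\beta$ given by our proof is small. We do not know its optimal value, nor whether {\bf(E$_\gamma$)} can be weakened to real analyticity.
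\end{remark}

\subsection{Notations}

From now on $d\ge2$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and the norm of $L^2(\T^d)$; the latter also denotes the operator norm. We set $(f\otimes g)h=(g,h)f$, $H_t=\e^{t\Delta}$ and $e_\xi(x)=\e^{\mathrm i\xi\cdot x}$. Operators are real, and are complexified when we compute with the $e_\xi$.

Let $\phi_1=1,\phi_2,\dots$ be the orthonormal basis made of $1$ and of the functions $\sqrt2\cos(\xi\cdot x)$, $\sqrt2\sin(\xi\cdot x)$, one pair for each $\pm\xi\ne0$, ordered by non-decreasing $|\xi|_\infty$. Let $\xi_k$ be the frequency of $\phi_k$ and put
\[
\br k:=k^{1/d}.
\]
Then $|\xi_k|\le C\br k$, $\br k\le2|\xi_k|_\infty+1$ and $\br{j+k}^2\le\br j^2+\br k^2$. We write $Z_{jk}=(\phi_j,Z\phi_k)$ and $Z[m]=(Z_{jk})_{j,k\le m}$. The word \emph{diagonal} refers to this basis, and $D_k$ is the $k$-th entry of a diagonal operator $D$.

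For odd $N$, let $\cP_N$ be the span of $\phi_1,\dots,\phi_{N^d}$, i.e. the trigonometric polynomials with frequencies $|\xi|_\infty<N/2$, and let $\Pi_N$ be the projection on it. Operators on $\cP_N$ are extended by zero on $\cP_N^\perp$, and their inverses are taken on $\cP_N$. A \emph{level} is a power of $3$. The constants $C,c>0$ may change from line to line and never depend on the level.

We use the min-max principle for singular values, and Horn's inequality \cite{Ho}: $\prod_{j\le k}s_j(AB)\le\prod_{j\le k}s_j(A)s_j(B)$ for compact operators between Hilbert spaces.

\section{A priori estimates for evolution operators}\label{apriori}

\subsection{The Weyl bound}

\begin{proposition}\label{necess}
Under {\bf(H)}, the kernel $K=p(0,\cdot,1,\cdot)$ is positive and satisfies \eqref{weyl}.
\end{proposition}
\begin{proof}
Since $b$ is bounded, \eqref{MPZ} holds with $x$ in place of $\theta_{t,s}(x)$. Summing over the periods gives $K>0$. By Schur's test, the transition operators satisfy $\|P_{s,s+h}\|\le C$ and $\|\nabla P_{s,s+h}\|\le Ch^{-1/2}$. For $j\ge2$, a function orthogonal to $\phi_1,\dots,\phi_{j-1}$ satisfies $\|f\|\le C\br j^{-1}\|\nabla f\|$. Hence $s_j(P_{s,s+h})\le Ch^{-1/2}\br j^{-1}$ for all $j\ge1$. Write $K$ as a product of $n$ such operators with $h=1/n$. Horn's inequality and $k!\ge(k/\e)^k$ give
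\[
s_k(K)^k\le\prod_{j\le k}s_j(K)\le\big(C_1\sqrt n/\br k\big)^{nk}.
\]
For large $k$, choose $n=\lfloor\br k^2/(\e C_1)^2\rfloor$ to get $s_k(K)\le\e^{-n}$.
\end{proof}

\subsection{Controls and lower bounds}

A \emph{control} on $[0,\tau]$ is a pair made of a symmetric matrix $a(t)$ and a vector field $b(t,x)$. Its \emph{evolution operator} $U$ maps $u(0)$ to $u(\tau)$, where
\begin{equation}\label{PDE}
\partial_tu=\mathrm{tr}(a(t)\nabla^2u)+b(t,x)\cdot\nabla u .
\end{equation}
It is the transition operator of the diffusion generated by the time-reversed coefficients, and $U1=1$. Concatenating controls amounts to multiplying operators, the rightmost factor acting first.

Fix $\beta\in(0,1)$. Put $\mathsf c(t)=(a(t)-I,b(t,\cdot))$ and $|\mathsf c(t)|_*=|a(t)-I|+\sum_m\e^{|m|}|\widehat b(t,m)|$. We call the control \emph{admissible} if
\[
|\mathsf c(t)|_*\le\min\{\tfrac12,t^\beta,(\tau-t)^\beta\},\qquad|\mathsf c(t)-\mathsf c(s)|_*\le2|t-s|^\beta ,
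\]
and we denote by $\cR(\tau)$ the set of evolution operators of admissible controls on $[0,\tau]$.

\begin{lemma}\label{Rset}
We have $H_\tau\in\cR(\tau)$ and $\cR(\tau)\cR(\tau')\subset\cR(\tau+\tau')$. The set $\cR(\tau)$ is compact for the operator norm, and its elements have norm at most $\e^\tau$.
\end{lemma}
\begin{proof}
In a concatenation, the first admissibility condition gives the second one for times on opposite sides of the junction. The energy estimate gives $\|U\|\le\e^\tau$, and also $\|U-U'\|\le C_\tau\sup(|a-a'|+|b-b'|)$ for two admissible controls. Compactness follows from the Ascoli--Arzel\`a theorem.
\end{proof}

The next lemma is the Dirichlet quotient argument of Bardos and Tartar \cite{BT}.

\begin{lemma}\label{lower}
Let $L_0^{-1}I\le a\le L_0I$, with $a$ Lipschitz, and let $b$ be continuous in time with values in $C^\infty(\T^d)$. If $\int_0^\tau(|a'|+\|\nabla b\|_\infty)\dif t\le L_0$, there is an integer $\lambda=\lambda(d,L_0)$ such that
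\[
s_k(U[\lambda k])\ge\lambda^{-1}\exp(-\lambda\tau\br k^2),\qquad k\ge1 .
\]
\end{lemma}
\begin{proof}
Let $u$ solve \eqref{PDE} with $u(0)=f\ne0$ in the span of $\phi_1,\dots,\phi_k$. Put $\mathcal A=-\mathrm{tr}(a\nabla^2)$ and $q=(\mathcal Au,u)/\|u\|^2$. As long as $u\ne0$,
\[
\tfrac12q'\|u\|^2=\tfrac12(\mathcal A'u,u)-\|\mathcal Au-qu\|^2+(\mathcal Au-qu,b\cdot\nabla u).
\]
Integration by parts gives $|(\mathcal Au,b\cdot\nabla u)|\le C\|\nabla b\|_\infty\|\nabla u\|^2$ and $|(u,b\cdot\nabla u)|\le C\|\nabla b\|_\infty\|u\|^2$. Thus $q'\le C(|a'|+\|\nabla b\|_\infty)q$, so that $q\le C\br k^2$, and $(\log\|u\|)'\ge-q-C\|\nabla b\|_\infty$. Therefore
\[
\|Uf\|\ge C^{-1}\e^{-C\tau\br k^2}\|f\|,\qquad\|\nabla Uf\|\le C\br k\|Uf\| .
\]
By the second bound, for $\lambda$ large the first $\lambda k$ coefficients of $Uf$ carry at least half of its norm.
\end{proof}

\subsection{A factorization lemma}

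\begin{definition}
Let $R$ be a level, $\mu\ge1/R$ and $\lambda\in\mathbb N$. An operator $Z$ is \emph{$(\mu,R)$-small} if
\[
Z1=0\quad\text{and}\quad|Z_{jk}|\le\exp\big(-\mu\max\{R,\br j,\br k\}^2\big)\quad\text{for all }j,k .
\]
A bounded operator $U$ is \emph{$(\lambda,\mu,R)$-wide} if $U1=1$ and $s_k(U[\lambda k])\ge\exp(-\mu\br k^2)$ for all $k\ge R^d$.
\end{definition}

For $R$ large, summing the entries shows that a $(\mu,R)$-small operator has norm at most $\e^{-\mu R^2/2}$. The operator of Lemma \ref{lower} is $(\lambda,\mu,R)$-wide if $\mu\ge\lambda\tau+1/R$ and $R\ge\log\lambda$.

The following lemma says that small operators placed on both sides of a wide one can erase all of it except a low frequency block, and transmit any sufficiently small operator instead.

\begin{lemma}[Factorization]\label{factor}
Let $R\ge R_0(d)$, let $U$ be $(\lambda,\mu,R)$-wide, let $Z$ be $(24\lambda\mu,R)$-small and let $D$ be diagonal on $\cP_R$. There are $(\mu,R)$-small operators $Z_1,Z_2$ such that
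\[
(D+Z_2)\,U\,(D+Z_1)=DUD+Z .
\]
\end{lemma}
\begin{proof}
Put $n=R^d$, $k'=4\max\{n,k\}$ and $m_k=\max\{R,\br k\}^2$. For $k=2,3,\dots$ we choose by induction unit vectors $f_k,g_k$ in the span of $\phi_1,\dots,\phi_{\lambda k'}$ with
\[
f_k\perp U^*\cP_R,\quad g_k\perp U\cP_R,\qquad f_k\perp U^*g_l,\quad g_k\perp Uf_l\quad(2\le l<k).
\]
These are fewer than $k'$ linear conditions in total. By min-max we can therefore also achieve
\[
\theta_k:=(g_k,Uf_k)\ge s_{k'}(U[\lambda k'])\ge\e^{-4\mu m_k}.
\]
Set $w_k=\e^{-4\lambda\mu m_k}$ and
\[
Z_1=\sum_{k\ge2}w_kf_k\otimes\phi_k,\qquad Z_2=\sum_{k\ge2}(w_k\theta_k)^{-1}(Z\phi_k)\otimes g_k .
\]
Then $DUZ_1=0$, $Z_2UD=0$ and $Z_2UZ_1=Z$. Also $Z_11=0$, and $Z_21=0$ because $g_k\perp U1=1$.

The condition $j\le\lambda k'$ implies $\br j^2\le4\lambda m_k$. So $Z_1$ is $(\mu,R)$-small. Since $(w_k\theta_k)^{-1}\le\e^{8\lambda\mu m_k}$, we also get
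\[
|(Z_2)_{ij}|\le\sum_{k:\,j\le\lambda k'}\e^{-8\lambda\mu m_k}\,\e^{-8\lambda\mu\max\{m_k,\br i^2\}}\le\e^{-\mu\max\{R,\br i,\br j\}^2},
\]
where we used that $\sum_k\e^{-8\lambda\mu m_k}\le1$ for $\mu\ge1/R$ and $R$ large.
\end{proof}

\section{Exact controllability near the heat semigroup}\label{exact}

Fix $\kappa\in[\frac12,1)$, put $A=12d+10$, and let $\nu\in(0,\frac14]$ be so small that
\begin{equation}\label{nu}
\big(1+4(A+11)\nu\big)(1+\nu)<2-\kappa-(A+2)\nu .
\end{equation}
We take $\beta=\nu/2$ in the definition of admissible controls, and we set
\[
\tau_R=R^{-\kappa},\qquad\mu_R=R^{\nu-\kappa},\qquad\eps_R=\exp(-R^{1+\nu}).
\]
In this section all levels exceed some $R_0(d,\kappa,\nu)$. We fix a smooth $\chi:\R\to[0,1]$, supported in $(0,1)$ and equal to $1$ on $[\frac14,\frac34]$.

\subsection{Control of a finite block}

\begin{lemma}\label{block}
Let $\vartheta=R^{-3}$. There is a diagonal operator $\Lambda_R$ on $\cP_R$, with $\Lambda_R1=1$ and $\|\Lambda_R-\Pi_R\|\le\eps_R^{1/4}$, with the following property. For every operator $E$ on $\cP_R$ with $E1=0$ and $\|E\|\le3\eps_R$, there is an admissible control on $[0,2\vartheta]$, Lipschitz with constant $1$ for $|\cdot|_*$, whose evolution operator satisfies
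\[
\Pi_RU\Pi_R=H_\vartheta(\Lambda_R+E)H_\vartheta .
\]
\end{lemma}
\begin{proof}
We take $U=U_2U_1$, each factor lasting a time $\vartheta$. Note that $H_\vartheta^{-1}$ has norm at most $2$ on $\cP_R$. When $b=0$, the evolution from time $s$ to time $t$ maps $L^2$ to $H^1$ with norm at most $C(t-s)^{-1/2}$. So the term of order $n$ in the Duhamel series of an evolution operator in powers of $b$ has norm at most $(C\|b\|_\infty)^n$.

\smallskip\noindent\emph{Step 1: the auxiliary trajectory.} Put $z=\eps_R^{1/4}$, $m_0=(2R,\dots,2R)$ and $v=(1,R^{-1},\dots,R^{1-d})$. Expansion in base $R$ shows that $|v\cdot\eta|\ge R^{1-d}$ if $0<|\eta|_\infty<R/2$. Let $U_1$ be generated by $a=I$ and $b=z\chi(t/\vartheta)\cos(m_0\cdot x)v$. Then
\[
U_1e_\eta=\sum_{k\in\Z}w_k(\eta)e_{\eta+km_0}.
\]
Only terms of even order in the Duhamel series contribute to $w_0$. Hence $w_0(\eta)$ is real, it is even in $\eta$ because $U_1$ is real, and $w_0(\eta)=\e^{-\vartheta|\eta|^2}+O(z^2)$. For $0<|\eta|_\infty<R/2$,
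\[
w_1(\eta)=\frac{\mathrm iz}2(v\cdot\eta)\int_0^\vartheta\chi(t/\vartheta)\e^{-t|\eta|^2-(\vartheta-t)|\eta+m_0|^2}\dif t+O(z^2),\qquad\text{so that}\quad|w_1(\eta)|\ge zR^{-d-3}.
\]
Define $\Lambda_Re_\eta=\e^{\vartheta|\eta|^2}w_0(\eta)e_\eta$ on $\cP_R$. It has the stated properties, and $\Pi_RH_\vartheta U_1\Pi_R=H_\vartheta\Lambda_RH_\vartheta$.

\smallskip\noindent\emph{Step 2: a curve which separates exponentials.} Let $\mathcal Q=[\frac13,\frac23]\times[-1,1]^{d-1}$. Choose a smooth $y:(0,1)\to[-1,1]^{d-1}$ with compact support, such that the graph of $y$ over $[\frac13,\frac23]$ is $R^{-5}$-dense in $\mathcal Q$, and $\|y\|_{C^2}\le R^{C_0}$ with $C_0=C_0(d)$. It suffices to visit the points of a fine grid one after the other. Put $\rho=R^{-C_0-7}$ and
\[
S(t)=t(1,\dots,1)+\rho\,(0,y(t/\vartheta))\in\R^d,\qquad0\le t\le\vartheta .
\]
We claim that if $m\in\Z^d$ satisfies $R\le|m_i|\le3R$ for all $i$, and $F(S)=\sum_{|\xi|_\infty<R/2}c_\xi\exp(2\sum_im_i\xi_iS_i)$ with $c_\xi\in\mathbb C$, then
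\begin{equation}\label{gram}
\int_0^\vartheta\chi(t/\vartheta)|F(S(t))|^2\dif t\ge R^{-CR}\sum_\xi|c_\xi|^2 .
\end{equation}
Normalize $\max|c_\xi|=1$ and let $G(s,y)=F(\vartheta s(1,\dots,1)+\rho(0,y))$ on $\mathcal Q$. The argument of $F$ covers the cube $[\vartheta/2,\vartheta/2+\rho]^d$. On this cube, up to a factor between $\e^{-1}$ and $\e$, $F$ is a polynomial with coefficients $c_\xi$, of degree less than $R$ in each variable $\e^{2m_iS_i}$. Each of these variables runs over a subinterval of $[\frac12,2]$ of length at least $\rho$. Lagrange interpolation at $R$ equidistant nodes in each variable gives
\[
1\le\e R^d(3R/\rho)^{dR}\sup_{\mathcal Q}|G|,\qquad\text{whence}\quad\sup_{\mathcal Q}|G|\ge R^{-CR}.
\]
All the exponents in $G$ have modulus at most $3dR^2\vartheta\le1$. Expanding the exponentials, we find a polynomial $G_0$ of degree $R^2$ with $|G-G_0|\le\e^{-R^2}$ on $\mathcal Q$. Markov's inequality gives $|\nabla G_0|\le CR^4\sup_{\mathcal Q}|G_0|$. So $|G_0|\ge\frac12\sup_{\mathcal Q}|G_0|$ at some point of the graph of $y$, and $|G_0(s,y(s))|\ge\frac14\sup_{\mathcal Q}|G_0|$ on an interval of length $R^{-C}$. This proves \eqref{gram}.

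\smallskip\noindent\emph{Step 3: the linearized problem.} Let $U_2(\zeta)$ be generated by $a(t)=\mathrm{diag}(S'(t))$ and $b=(\zeta(t,x),0,\dots,0)$. Note that $|a'|\le C/R$ and $U_2(0)=H_\vartheta$. Let $\mathcal L\zeta$ be the part of $\Pi_RU_2(\zeta)U_1\Pi_R$ which is linear in $\zeta$. We first allow complex controls of the form
\[
\zeta=\sum_{|n|_\infty<R}\zeta_n(t)e_{n-m_0}.
\]
Let $|\xi|_\infty,|\eta|_\infty<R/2$. The relation $\eta+km_0+n-m_0=\xi$ forces $k=1$ and $n=\xi-\eta$. With this $n$ and $m=n-m_0$, the coefficient of $e_\xi$ in $(\mathcal L\zeta)e_\eta$ is therefore
\[
\mathrm i(\eta_1+2R)\,w_1(\eta)\,\e^{-\vartheta|\xi|^2}\int_0^\vartheta\zeta_n(t)\,\e^{-\sum_im_i^2S_i(t)}f_\xi(t)\dif t,\qquad f_\xi(t):=\e^{2\sum_im_i\xi_iS_i(t)}.
\]
We want it to equal the corresponding entry of $H_\vartheta EH_\vartheta$. For $\eta=0$ both vanish. For each fixed $n$, the other equations prescribe moments of $\zeta_n$ against some of the $f_\xi$; we set the remaining moments to zero. We look for
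\[
\zeta_n=\chi(t/\vartheta)\,\e^{\sum_im_i^2S_i}\sum_\xi x_\xi f_\xi .
\]
By \eqref{gram}, the Gram matrix of this linear system has an inverse of norm at most $R^{CR}$. Since $E$ is real and $\mathcal L$ commutes with complex conjugation, the real part of the solution is again a solution. We have obtained a linear map $E\mapsto\zeta_E$, with real values, such that
\[
\mathcal L\zeta_E=H_\vartheta EH_\vartheta,\qquad\sum_m\e^{|m|}\big(|\widehat\zeta_E(t,m)|+|\partial_t\widehat\zeta_E(t,m)|\big)\le z^{-1}R^{CR}\|E\| .
\]

\smallskip\noindent\emph{Step 4: the nonlinear problem.} Write
\[
H_\vartheta^{-1}\Pi_RU_2(\zeta_E)U_1\Pi_RH_\vartheta^{-1}=\Lambda_R+E+\mathcal N(E).
\]
Then $\mathcal N(0)=0$ and $\mathcal N(E)1=0$. By the Duhamel series, the Lipschitz constant of $\mathcal N$ on the ball of radius $6\eps_R=6z^4$ is at most $z^{-2}R^{CR}z^4\le\frac12$. By the contraction principle, the image of this ball under $E\mapsto E+\mathcal N(E)$ contains the ball of radius $3\eps_R$. The resulting control is $1$-Lipschitz and $\mathsf c$ vanishes at both ends, so it is admissible.
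\end{proof}

Lemma \ref{block} says nothing about $U$ outside $\cP_R$. The main result of this section prescribes the whole operator.

\begin{definition}
A \emph{target} of level $R$ is an operator
\[
T=H_{\tau_R/2}(\Lambda_R+E)H_{\tau_R/2}+Z,
\]
where $E$ is an operator on $\cP_R$ with $E1=0$ and $\|E\|\le\eps_R$, and $Z$ is $(\mu_R,R)$-small. We denote by $\cT_R$ the set of these targets and put $D_R=\Lambda_RH_{\tau_R}$, which is diagonal on $\cP_R$.
\end{definition}

\begin{theorem}\label{local}
For every sufficiently large level $R$, we have $\cT_R\subset\cR(\tau_R)$.
\end{theorem}

Until the end of the section we write $\tau=\tau_R$. Let $R'$, $R''$ and $h$ be the smallest levels which are at least $R^{1+4\nu}$, $R^{1+4(A+11)\nu}$ and $R^{1-2\nu}$ respectively. Put
\[
\delta=R^{-\nu},\qquad t_*=\tau R^{-A\nu},\qquad\Gamma=\delta t_*R^2,\qquad\bar\mu=\tau R^{\nu/2}.
\]
From $\kappa\ge\frac12$, $\kappa-\nu\ge\frac14$ and \eqref{nu}, we get $t_*\ge1/R$ and
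\begin{equation}\label{param}
\tau_{R'}\le\tau R^{-2\nu},\quad\mu_{R'}\le\tau,\quad\tau_{R''}\le\mu_{R''}\le t_*R^{-10\nu},\quad\mu_{R''}R'^2=o(\Gamma),\quad(R'')^{1+\nu}=o(\Gamma),
\end{equation}
as $R\to\infty$. A \emph{word} is a finite product of factors, each belonging to some $\cR(t)$, to $\cT_{R'}$ or to $\cT_{R''}$. These factors have duration $t$, $\tau_{R'}$ and $\tau_{R''}$ respectively, and the duration of the word is the sum. We shall write every element of $\cT_R$ as a word.

\subsection{Exchange of modes}

Let $J\in\cT_{R''}$ be the diagonal operator equal to $D_{R''}$ on $\cP_{R''}$, with $J_k=\exp(-\mu_{R''}\br k^2)$ for $k>(R'')^d$. Then $|\log J_k|\le C\mu_{R''}\br k^2$ for all $k$. For an operator $X$ on $\cP_{3R'}$ with $X1=0$,
\begin{equation}\label{kick}
\|X\|\le\e^{-\Gamma/(20d)}\quad\Longrightarrow\quad J(I+X)\in\cT_{R''}.
\end{equation}
Indeed, this is the target with $E=\Lambda_{R''}H_{\tau_{R''}/2}XH_{\tau_{R''}/2}^{-1}$, and $\|E\|\le\eps_{R''}$ by \eqref{param}.

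\begin{lemma}\label{exchange}
There is a word $\Psi$, with at most $CR^{12d\nu}$ factors and duration $t_\Psi\le C\tau R^{-10\nu}$, such that $\Psi\phi_k=\psi_k\phi_{\pi(k)}$, where:
\begin{enumerate}
\item[(a)] $\pi$ is a permutation fixing all $k\le R^d$ and all $k>(3R')^d$, and $\pi(k)>R'^d$ for $R^d<k\le R'^d$;
\item[(b)] $|\psi_k|\ge\exp(-\tau\max\{R,\br k\}^2)$ for all $k$;
\item[(c)] on $\cP_R$, $\Psi$ equals $\Lambda_{R''}^NH_{t_\Psi}$ for some integer $N\le CR^{12d\nu}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mathcal J=\{j\in\Z^d:R/2<h|j|_\infty<3R'/2\}$. To $\pm j\in\mathcal J$ we associate the \emph{packet} of the $2h^d$ basis functions whose frequency satisfies $|\xi\mp hj|_\infty<h/2$. Since $h$, $R$, $R'$ are powers of $3$, the packets form a partition of the basis of $\cP_{3R'}\ominus\cP_R$, and none of them straddles $\cP_{R'}$. Their number is $L\le CR^{6d\nu}$. We say that $j,j'\in\mathcal J$ are \emph{linked} if
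\[
\big||j|-|j'|\big|\le1,\qquad|j\cdot j'|\le\big(1-\tfrac1{2d}\big)|j||j'| .
\]

\smallskip\noindent\emph{Step 1: swapping two linked packets.} Put $r=h|j|\ge R/2$ and $\omega=j/|j|$. For frequencies $\xi$ in the packet $j$ and $\xi'$ in the packet $j'$, since $h\le3r\cdot2R^{-2\nu}$,
\begin{equation}\label{gap}
(\omega\cdot\xi)^2-(\omega\cdot\xi')^2\ge\frac{r^2}{4d},\qquad\big||\xi|^2-|\xi'|^2\big|\le Chr=o(\delta r^2).
\end{equation}
For $|l|\le2$, the control $a(t)=I+l\delta(\int\chi)^{-1}\chi(t/t_*)\,\omega\omega^*$, $b=0$, is admissible on $[0,t_*]$, because $\delta t_*^{-\beta}\le R^{-\nu/2}$. Its evolution operator $\Theta_l$ is diagonal, with symbol $\exp(-t_*|\xi|^2-l\delta t_*(\omega\cdot\xi)^2)$. Consider
\begin{equation}\label{swap}
\Theta_{-1}\,J(I+X_3)\,\Theta_2\,J(I+X_2)\,\Theta_{-2}\,J(I+X_1)\,\Theta_1 .
\end{equation}
Put $C_1=\Theta_1$, $C_2=\Theta_{-2}JC_1$ and $C_3=\Theta_2JC_2$. Let $P$ map the basis functions of the packet $j$ bijectively to those of the packet $j'$, and vanish on the other ones. Choose
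\[
X_1=C_1P^*C_1^{-1},\qquad X_2=-C_2PC_2^{-1},\qquad X_3=C_3P^*C_3^{-1}.
\]
The values of $l$ accumulated in $C_1,C_2,C_3$ are $1,-1,1$. Hence, by \eqref{gap} and \eqref{param}, each non-zero entry of $X_i$ has modulus at most
\[
\exp\Big(-\frac{\delta t_*r^2}{4d}+Ct_*hr+C\mu_{R''}R'^2\Big)\le\exp\Big(-\frac{\delta t_*r^2}{5d}\Big)\le\e^{-\Gamma/(20d)}.
\]
There is at most one such entry in each row and each column. By \eqref{kick}, \eqref{swap} is thus a word, of duration at most $7t_*$. It equals
\[
J^3H_{4t_*}(I+P^*)(I-P)(I+P^*).
\]
The product of the last three factors maps $\phi$ to $-P\phi$ and $P\phi$ to $\phi$ for $\phi$ in the packet $j$, and it fixes the basis functions outside the two packets.

\smallskip\noindent\emph{Step 2: routing.} Given $j\in\mathcal J$, let $\tilde j\in\mathcal J$ be its image under a quarter turn in a coordinate plane containing its largest coordinate. Then $|\tilde j|=|j|$ and $0\le j\cdot\tilde j\le(1-1/d)|j|^2$. Since $|j|$ is large, $\tilde j$ is linked to $j$ and to all the lattice neighbours of $j$ in $\mathcal J$. As $d\ge2$, the set $\mathcal J$ is connected by lattice steps. So the graph of linked packets is connected, and every transposition of packets is a product of at most $2L$ swaps.

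There are more packets in $\cP_{3R'}\ominus\cP_{R'}$ than in $\cP_{R'}\ominus\cP_R$. Hence at most $2L^2\le CR^{12d\nu}$ swaps achieve (a), in a time $t_\Psi\le CR^{12d\nu}t_*=C\tau R^{-10\nu}$. Property (c) is clear. Each swap multiplies $\phi_k$ by a factor of modulus at least $\exp(-Ct_*\br k^2)$. Thus $-\log|\psi_k|\le C\tau R^{-10\nu}\max\{R',\br k\}^2$, which gives (b).
\end{proof}

\subsection{Lowering the level}

\begin{lemma}\label{filter}
There are $t_F\le C\tau R^{-2\nu}$ and a diagonal operator $\Lambda_F$ on $\cP_R$, with $\Lambda_F1=1$ and $\|\Lambda_F-\Pi_R\|\le\eps_R^2$, such that for every $(\bar\mu,R)$-small $Z$ the operator $\Lambda_FH_{t_F}+Z$ is a word of duration $t_F$ with at most $CR^{12d\nu}$ factors.
\end{lemma}
\begin{proof}
Write $D'=D_{R'}$, $n'=(3R')^d$, $Z^{\rm lo}=\Pi_{R'}Z\Pi_{R'}$ and $Z^{\rm hi}=Z-Z^{\rm lo}$. Note that $Z^{\rm hi}$ is $(\bar\mu,R')$-small. The word is
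\[
F=(D'+Z_2)\,J(I+X)\,\Psi\,(D'+Z_1),\qquad t_F=2\tau_{R'}+\tau_{R''}+t_\Psi .
\]
With $w_k=\exp(-\tau\br{k+n'}^2)$, we define
\begin{align*}
Z_1\phi_k&=w_k\phi_{k+n'}&&(k\ge2),\\
X\phi_{\pi(k)}&=(\psi_kD'_k)^{-1}J^{-1}D'^{-1}Z^{\rm lo}\phi_k&&(k\le R'^d),\\
Z_2\phi_{k+n'}&=(w_k\psi_{k+n'}J_{k+n'})^{-1}Z^{\rm hi}\phi_k&&(k\ge2),
\end{align*}
each operator being zero on the other basis functions.

Let us check that $F$ is a word. The operator $Z_1$ is $(\tau,R')$-small. So is $Z_2$, because the scalar factor in its definition is at most $\exp(3\tau\br{k+n'}^2)$, while $\br{k+n'}\le4\max\{R',\br k\}$ and $\bar\mu\ge64\tau$. As $\mu_{R'}\le\tau$, the two outer factors of $F$ belong to $\cT_{R'}$. By (b), the entries of $X$ are those of $Z^{\rm lo}$ multiplied by at most $\exp(C\tau\max\{R,\br j,\br k\}^2)$. Hence $\|X\|\le\exp(-\bar\mu R^2/4)\le\e^{-\Gamma}$, and \eqref{kick} applies.

Now, for $k\ge2$,
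\[
J(I+X)\Psi(D'+Z_1)\phi_k=\ind_{\{k\le R'^d\}}J_{\pi(k)}\psi_kD'_k\,\phi_{\pi(k)}+D'^{-1}Z^{\rm lo}\phi_k+w_k\psi_{k+n'}J_{k+n'}\phi_{k+n'}.
\]
Apply $D'+Z_2$. By (a), the first term is annihilated unless $k\le R^d$. The second one gives $Z^{\rm lo}\phi_k$ and the third one gives $Z^{\rm hi}\phi_k$. Also $F1=1$. By (c), $F=\Lambda_FH_{t_F}+Z$ with $\Lambda_F=\Lambda_{R'}^2\Lambda_{R''}^{N+1}\Pi_R$. Finally, $\|\Lambda_F-\Pi_R\|\le R\,\eps_{R'}^{1/4}\le\eps_R^2$.
\end{proof}

\subsection{The circular argument}

\begin{proof}[Proof of Theorem \ref{local}]
Let $T=H_{\tau/2}(\Lambda_R+E)H_{\tau/2}+Z\in\cT_R$ and put $t_0=\tau/2-t_F-\vartheta>0$. Lemma \ref{block} provides $U\in\cR(2\vartheta)$ with
\[
\Pi_RU\Pi_R=H_\vartheta\Lambda_F^{-1}(\Lambda_R+E)\Lambda_F^{-1}H_\vartheta ,
\]
since $\Lambda_F^{-1}(\Lambda_R+E)\Lambda_F^{-1}$ is within $3\eps_R$ of $\Lambda_R$. By Lemma \ref{lower}, $U$ is $(\lambda,\bar\mu,R)$-wide with $\lambda=\lambda(d)$. The operator $\widetilde Z=H_{t_0}^{-1}ZH_{t_0}^{-1}$ is $(\mu_R/2,R)$-small, and $\mu_R/2\ge24\lambda\bar\mu$. Apply Lemma \ref{factor} to $U$, $\widetilde Z$ and $D=\Lambda_FH_{t_F}$. We get $(\bar\mu,R)$-small operators $Z_1,Z_2$ such that
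\[
T=H_{t_0}\,(D+Z_2)\,U\,(D+Z_1)\,H_{t_0}.
\]
By Lemma \ref{filter}, $T$ is therefore a word of duration exactly $\tau$, with at most $CR^{12d\nu}$ factors.

Define
\[
f(R)=\sup_{T\in\cT_R}\mathrm{dist}\big(T,\cR(\tau_R)\big).
\]
Every $T\in\cT_R$ satisfies $\|T-H_\tau\|\le\eps_R^{1/4}+\eps_R+\e^{-\mu_RR^2/2}+\e^{-\tau R^2/4}\le\e^{-R}$. This gives the a priori bound $f(R)\le\e^{-R}$.

In the word representing $T$, replace each factor of $\cT_{R'}$ or $\cT_{R''}$ by a nearest element of $\cR(\tau_{R'})$ or $\cR(\tau_{R''})$. The new product lies in $\cR(\tau)$. A factor of duration $t$, old or new, has norm at most $\exp(t+\e^{-R})$, so all partial products are bounded by a constant. Telescoping, and using $12d\nu<1$, we obtain
\[
f(R)\le R\max\{f(R'),f(R'')\}.
\]
Since $R''\ge R'\ge R^{1+4\nu}$, the function $\tilde f(R)=R^{1/(4\nu)}f(R)$ satisfies $\tilde f(R)\le\max\{\tilde f(R'),\tilde f(R'')\}$. By the a priori bound it tends to $0$ at infinity. Iterating the inequality gives $\tilde f(R)=0$. As $\cR(\tau_R)$ is closed, the proof is complete.
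\end{proof}

\section{Proof of Main Theorem}\label{proof}

The implication (iii)$\Rightarrow$(i) is obvious, and (i)$\Rightarrow$(ii) is Proposition \ref{necess}. Assume (ii). Choose $\kappa\in[\frac12,1)$, and then $\nu$ satisfying \eqref{nu}, so that
\begin{equation}\label{gam}
2-\kappa+\nu<\gamma,\qquad\text{i.e.}\quad\mu_RR^2=o(R^\gamma).
\end{equation}

\subsection{The low frequencies}

For a diffeomorphism $\Phi$ of $\T^d$ we write $\mathcal C_\Phi f=f\circ\Phi$. The next lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{diffeo}
Let $0<c_0\le1\le C_0$. There is an integer $\lambda=\lambda(d,C_0)$ such that the following holds for all sufficiently large levels $R$. Let $M$ be an operator on $\cP_R$ with $M1=1$, whose kernel takes values in $[c_0,C_0]$, and let $\eta>0$. Then there is a diffeomorphism $\Phi$, the time-one map of a smooth time-dependent vector field, such that
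\[
\|\Pi_R\mathcal C_\Phi\Pi_R-M\|\le\eta,\qquad s_k(\mathcal C_\Phi[\lambda k])\ge R^{-d-2}\quad\text{for all }k\ge R^d .
\]
\end{lemma}

It is essential that $\lambda$ depends neither on $R$ nor on $\eta$. We now replace $\mathcal C_\Phi$ by an evolution operator without losing this uniformity.

\begin{lemma}\label{middle}
In the setting of Lemma \ref{diffeo}, there is a $(\lambda+1,\mu_R,R)$-wide operator $V$ such that $\|\Pi_RV\Pi_R-M\|\le2\eta$. It is the evolution operator of a control of duration at most $\tau_R$, made of two admissible controls separated by a smooth one with $a=I$ and with $b$ vanishing near its endpoints.
\end{lemma}
\begin{proof}
Choose a smooth field $v(t,x)$, vanishing near $t=0$ and $t=1$, such that the equation $\partial_tu=v\cdot\nabla u$ has time-one operator $\mathcal C_\Phi$. Let $U_\eps$ be generated on $[0,\eps]$ by $a=I$ and $b=\eps^{-1}v(t/\eps,x)$. Rescaling time and using the maximum principle, we see that every entry of $U_\eps$ converges to that of $\mathcal C_\Phi$ as $\eps\to0$.

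Lemma \ref{lower} applies to $U_\eps$ with a constant $\lambda_1$ which depends on $\Phi$ but not on $\eps$. Take a level $\bar R>R$ so large that $24\lambda_1\mu_{\bar R}\le\tau_R$, and then $\eps\le\tau_{\bar R}$. Then $U_\eps$ is $(\lambda_1,\mu_{\bar R},\bar R)$-wide. By Lemma \ref{factor} and Theorem \ref{local},
\[
V:=D_{\bar R}U_\eps D_{\bar R}+\sum_{k>\bar R^d}\e^{-\tau_R\br k^2}\phi_k\otimes\phi_k\ \in\ \cR(\tau_{\bar R})\,U_\eps\,\cR(\tau_{\bar R}).
\]
If $\bar R$ is large and then $\eps$ is small, we have $\|\Pi_RV\Pi_R-M\|\le2\eta$, and $s_k(U_\eps[\lambda k])\ge\frac12R^{-d-2}$ for the finitely many $k\ge R^d$ with $\lambda k\le\bar R^d$. For those $k$,
\[
s_k(V[\lambda k])\ge\tfrac18R^{-d-2}\e^{-C\lambda\tau_R\br k^2}\ge\e^{-\mu_R\br k^2}.
\]
If $\lambda k>\bar R^d$, the matrix $V[(\lambda+1)k]$ contains the diagonal block with indices $\bar R^d+1,\dots,\bar R^d+k$. Its entries are at least $\exp(-(\lambda+1)\tau_R\br k^2)\ge\exp(-\mu_R\br k^2)$. So $V$ is wide.
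\end{proof}

\subsection{The high frequencies}

The matrix of $K$ need not have Gaussian decay. We use \eqref{weyl} to reduce to a matrix which has. Write the singular value decomposition
\[
K-1\otimes1=\sum_{l\ge1}u_l\otimes v_l,\qquad\|u_l\|=\|v_l\|=\sqrt{s_l},\quad v_l\perp1,
\]
with zero terms if the rank is finite. The $s_l$ still satisfy \eqref{weyl}. If $r_j$ is the norm of the $j$-th row of $K-1\otimes1$, then $|(\phi_j,u_l)|\le\min\{\sqrt{s_l},r_j/\sqrt{s_l}\}\le(s_lr_j)^{1/4}$. The same holds for $v_l$ with columns. By {\bf(E$_\gamma$)}, the coefficients of $u_l$ and $v_l$ are thus $O(\exp(-c\br l^2-c\br j^\gamma))$.

Let $R$ be a large level. Put $R_i=3^iR$ and $n_i=R_i^d$, and abbreviate $D_{R_i},\Pi_{R_i},\tau_{R_i},\mu_{R_i}$ as $D^{(i)},\Pi^{(i)},\tau_i,\mu_i$. Let $G^{(i)}$ be the restriction to $\cP_{R_i}$ of the convergent product $\prod_{m\ge i}D^{(m)}$. Since $\sum_{m\ge i}\tau_m\le CR_i^{-\kappa}$,
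\begin{equation}\label{Gi}
0<1/G^{(i)}_j\le2\exp(C\br j^{2-\kappa})\quad(j\le n_i),\qquad G^{(i)}_j\to1\quad\text{as }R_i\to\infty .
\end{equation}
By \eqref{gam}, there are $C,c>0$, independent of $i$ and $R$, such that
\begin{equation}\label{ul}
\big|(\phi_j,(G^{(i)})^{-1}u_l)\big|+\big|(\phi_j,(G^{(i)})^{-1}v_l)\big|\le C\exp(-c\br l^2-c\br j^\gamma).
\end{equation}
We fix this $c$ and take $R$ so large that $\sum_i\mu_i\le c/4$. Define
\[
w_{i,l}=\exp\Big(-\frac c4R_i^\gamma-\Big(\frac c4+\sum_{m<i}\mu_m\Big)\br l^2\Big),\qquad u_l^i=(G^{(i)})^{-1}u_l+w_{i,l}\phi_{n_i+l},
\]
define $v_l^i$ in the same way, and put $K_i=1\otimes1+\sum_lu_l^i\otimes v_l^i$. By dominated convergence, $K_i\to K$ in norm.

\begin{lemma}\label{outer}
There are $A_i,B_i\in\cR(\tau_i)$ such that $K_{i+1}=B_iK_iA_i$.
\end{lemma}
\begin{proof}
Let $Y$ vanish on $\cP_{R_i}$, and for $l\ge1$ let
\[
Y\phi_{n_i+l}=w_{i,l}^{-1}\Big((G^{(i+1)})^{-1}(\Pi^{(i+1)}-\Pi^{(i)})u_l+w_{i+1,l}\phi_{n_{i+1}+l}\Big).
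\]
Since $G^{(i)}=G^{(i+1)}D^{(i)}$, we have $(D^{(i)}+Y)u_l^i=u_l^{i+1}$. By \eqref{ul}, the non-zero entries in this column of $Y$ are bounded by
\[
C\exp\Big(-\frac c2\big(R_i^\gamma+\br l^2\big)\Big)\qquad\text{or}\qquad\exp\Big(-\frac c4(3^\gamma-1)R_i^\gamma-\mu_i\br l^2\Big).
\]
By \eqref{gam}, both are at most $\exp(-\mu_i(9R_i^2+\br l^2))$. Their row and column indices $j$ satisfy $\br j^2\le9R_i^2+\br l^2$. So $Y$ is $(\mu_i,R_i)$-small. So is $Y^*$, because the range of $Y$ is orthogonal to $1$. Define $Y'$ likewise from the $v_l$, and take $B_i=D^{(i)}+Y$ and $A_i=D^{(i)}+Y'^*$. They belong to $\cR(\tau_i)$ by Theorem \ref{local}, and $B_i1=A_i^*1=1$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $\lambda$ be given by Lemma \ref{diffeo} with $c_0=\frac12\min K$ and $C_0=2\max K$, and put $\mu_*=24(\lambda+1)\mu_R$. By construction,
\[
K_0=(G^{(0)})^{-1}K(G^{(0)})^{-1}+Z_0 ,
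\]
where the first term is an operator on $\cP_R$ and $Z_01=0$. The only non-zero entries of $Z_0$ have indices $(j,n_0+l)$ or $(n_0+l,j)$ with $j\le n_0$, or $(n_0+l,n_0+l)$. They are bounded by $Cw_{0,l}$. Hence, by \eqref{gam}, $Z_0$ is $(\mu_*,R)$-small for $R$ large.

The operator
\[
M=D_R^{-1}(G^{(0)})^{-1}K(G^{(0)})^{-1}D_R^{-1}
\]
on $\cP_R$ satisfies $M1=1$. By \eqref{Gi}, {\bf(E$_\gamma$)} and dominated convergence, its kernel converges uniformly to $K$ as $R\to\infty$. So it takes values in $[c_0,C_0]$ for $R$ large. We now fix $R$, and apply Lemma \ref{middle} with $\eta=\frac18\exp(-\mu_*R^2)$. Then
\[
Z:=K_0-D_RVD_R=D_R(M-V)D_R+Z_0
\]
is $(\mu_*,R)$-small, the two terms on the right having disjoint sets of non-zero entries. Lemma \ref{factor} and Theorem \ref{local} give $K_0=B'VA'$ with $A',B'\in\cR(\tau_R)$.

Put $t_i=\sum_{m>i}\tau_m$ and $\bar t=\tau_R+\sum_{m\ge0}\tau_m$. By Lemma \ref{outer},
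\[
H_{t_i}K_{i+1}H_{t_i}=\big(H_{t_i}B_i\cdots B_0B'\big)\,V\,\big(A'A_0\cdots A_iH_{t_i}\big).
\]
The left side converges to $K$, and both brackets lie in the compact set $\cR(\bar t)$. Consequently
\[
K=\mathbf B\,V\mathbf A\qquad\text{for some }\mathbf A,\mathbf B\in\cR(\bar t).
\]
Thus $K$ is the evolution operator of a concatenation of five controls. The resulting control $(a,\tilde b)$, on some interval $[0,\mathsf T]$, satisfies $|a-I|\le\frac12$. It is $\beta$-H\"older continuous in time, and so is $\tilde b$ as a map with values in any $C^m(\T^d)$. Set
\[
\sigma(t)=\big(2\mathsf T\,a(\mathsf T(1-t))\big)^{1/2},\qquad b(t,x)=\mathsf T\,\tilde b(\mathsf T(1-t),x).
\]
The corresponding SDE has transition operator $K$ between the times $0$ and $1$. Both kernels are continuous, so they coincide everywhere. This proves (iii).\hfill$\square$

\section{An obstruction for smooth kernels}\label{smooth}

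We prove Proposition \ref{counter}. The point is that \eqref{MPZ} also constrains $K$ on small balls. Let $|x|$ be the distance to $0$ in $\T^d$, and let $L^2_r$ be the space with norm $\|f\|_r^2=r^{-d}\int\e^{-|x|/r}f^2\dif x$.

Assume {\bf(H)}, and let $r\le\frac12$ and $r^2\le t-s\le3r^2$. By \eqref{MPZ} and the Cauchy--Schwarz inequality, $P=P_{s,t}$ satisfies
\[
\|Pf\|_r\le C\|f\|_r,\qquad\|Pf\|_{2r}+r\|\nabla Pf\|_{2r}\le C\|f\|_{2r}.
\]
Given $L\ge1$, replace $Pf$ by its averages on the cubes of a grid of mesh about $r/L$ which meet the ball $B(0,Lr)$, and by zero elsewhere. This operator has rank at most $CL^{2d}$. By the Poincar\'e inequality, its error in $L^2_r$ is at most $C(L^{-1}+\e^{-L/4})\|f\|_{2r}$. So the singular values of $P:L^2_{2r}\to L^2_r$ are at most $Cj^{-1/(2d)}$. Apply Horn's inequality to
\[
K=P_{0,4^{-n}}P_{4^{-n},4^{1-n}}\cdots P_{1/4,1}:L^2\to L^2_{2^{-n}}.
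\]
For $n$ large we obtain
\begin{equation}\label{locweyl}
s_n\big(\ind_{B(0,2^{-n})}K\big)\le C\big(Cn^{-1/(2d)}\big)^n\le\e^{-cn\log n}.
\end{equation}

Now let $n$ range over the large powers of $2$. Choose smooth functions $g_{n,1},\dots,g_{n,n}$ with mean zero, norm one and disjoint supports in $\{2^{-n-1}<|x|<2^{-n}\}$, such that $\|g_{n,i}\|_{C^m}\le\e^{C_mn}$ for every $m$. Rescaled copies of a fixed function will do. Put
\[
K=1\otimes1+\sum_n\e^{-n\sqrt{\log n}}\sum_{i\le n}g_{n,i}\otimes g_{n,i}.
\]
This is a positive $C^\infty$ Markov density if the first $n$ is large enough. The singular value $\e^{-n\sqrt{\log n}}$ occurs at indices $k\le2n$, so \eqref{weyl} holds. But $s_n(\ind_{B(0,2^{-n})}K)\ge\e^{-n\sqrt{\log n}}$, which contradicts \eqref{locweyl}.\hfill$\square$

\appendix

\section{Proof of Lemma \ref{diffeo}}\label{app}

Let $\Omega_1=\{0<x_1<\pi\}$ and $\Omega_2=\{\pi<x_1<2\pi\}$. We first build a Markov kernel $Q_0$ which is close to $M$ on $\cP_R$. On $\Omega_1$ it is a piecewise homothety, which takes care of the very high frequencies. On $\Omega_2$ it contains a small multiple of the identity, which takes care of the intermediate ones. We then approximate $Q_0$ by diffeomorphisms.

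\smallskip\noindent\emph{Step 1: the kernel $Q_0$.} Fix an integer $q$ with $q^d\ge2C_0$. Tile $\T^d$ by \emph{large} cubes of side $\ell$, where $\pi/\ell\in\mathbb N$. Tile each of them by $m^d$ \emph{small} cubes, and each small cube by $q^d$ \emph{tiny} cubes. The \emph{half} of a cube is the closed concentric cube with half its side. Let $O$ be the union of the halves of the tiny cubes.

Assign the small cubes of each large cube $\mathsf Q\subset\Omega_1$ to large cubes $\mathsf Q'$, in such a way that $\mathsf Q'$ receives $m^d|\mathsf Q|^{-1}\int_{\mathsf Q\times\mathsf Q'}M$ of them, up to an error of at most one. If $m$ is large in terms of $\ell$, each $\mathsf Q'$ receives at most $2C_0m^d\le(qm)^d$ small cubes in total. We can therefore define an injective map $\psi:\Omega_1\to O$, up to a null set, which sends each small cube onto the half of a tiny cube of its assigned $\mathsf Q'$ by a homothety of ratio $1/(2q)$.

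Let $\varpi(y)\notin O$ be a fixed vertex of the large cube containing $y$. With $\theta=R^{-d-1}$, set
\[
Q_0f=f\circ\psi\ \text{ on }\Omega_1,\qquad Q_0f=M(f\circ\varpi)+\theta\ind_{O^c}\big(f-\Pi_R(f\circ\varpi)\big)\ \text{ on }\Omega_2 .
\]
The kernel of $\Pi_R$ is bounded by $R^d$, so $Q_0$ is a Markov kernel when $R\ge1/c_0$. For $x\in\Omega_2$, the measure $Q_0(x,\cdot)$ is carried by the open set $O^c$. By uniform continuity, $(g,Q_0f)\to(g,Mf)$ for $f,g\in\cP_R$ as $\ell\to0$, with $m$ large in terms of $\ell$. We fix $\ell$ and $m$ such that $\|\Pi_RQ_0\Pi_R-M\|\le\eta/2$.

\smallskip\noindent\emph{Step 2: singular values.} Let $Q$ be any Markov kernel, let $\zeta:\T^d\to[0,1]$ be smooth and let $N$ be odd. We have $\|Q\Pi_N\|\le N^{d/2}$, while $\|\Pi_{3N}\zeta(I-\Pi_{9N})\|$ decays faster than any power of $N$. Hence
\begin{equation}\label{cut}
s_k\big(Q[(9N)^d]\big)\ge s_k(\Pi_{3N}\zeta Q\Pi_N)-C_\zeta N^{-d-2},
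\end{equation}
with $C_\zeta$ independent of $Q$.

Take first $\zeta=\zeta_2$ supported in $\Omega_2$, with $\int\zeta_2\ge\frac38$ and depending only on $d$. Since $|O\cap\Omega_2|\le\frac18$, the positive contraction $\Pi_N\zeta_2\ind_{O^c}\Pi_N$ has trace $N^d\int\zeta_2\ind_{O^c}\ge N^d/4$. So it has at least $N^d/8$ eigenvalues which are at least $\frac18$. Moreover, $\Pi_N\zeta_2Q_0\Pi_N$ differs from $\theta$ times this operator by an operator of rank at most $2R^d$. By \eqref{cut}, for $R$ large,
\begin{equation}\label{mid}
s_k\big(Q_0[(9N)^d]\big)\ge\theta/10\qquad\text{if }N\ge R\text{ and }k\le N^d/8-2R^d .
\end{equation}

Take next $\zeta=\zeta_1$ supported in the halves of the small cubes of $\Omega_1$, with $\int\zeta_1^2\ge c(d)$, and put $\mathcal Sf=\zeta_1\,f\circ\psi$. Then $\|\mathcal S\|\le(2q)^{d/2}$, and the squared Hilbert--Schmidt norm of $\mathcal S\Pi_N$ is $N^d\int\zeta_1^2$. Hence $s_k(\mathcal S\Pi_N)\ge c_1$ for $k\le c_1N^d$, with $c_1=c_1(d,q)>0$. For $|\xi|_\infty<N/2$, the function $\mathcal Se_\xi$ is a finite sum of fixed smooth bumps modulated at the frequency $\xi/(2q)$. So $\|(I-\Pi_{3N})\mathcal S\Pi_N\|\to0$ as $N\to\infty$. By \eqref{cut}, there is $N_1$ such that \emph{every} Markov kernel $Q$ with $\zeta_1Q=\mathcal S$ satisfies
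\begin{equation}\label{high}
s_k\big(Q[(9N)^d]\big)\ge c_1/2\qquad\text{if }N\ge N_1\text{ and }k\le c_1N^d .
\end{equation}

\smallskip\noindent\emph{Step 3: approximation by diffeomorphisms.} Suppose that finitely many disjoint closed cubes are sent onto disjoint closed cubes by homotheties with positive ratios. This map extends to the time-one map of a smooth time-dependent vector field. Indeed, one can shrink all the cubes, translate them one at a time along paths avoiding the others, which is possible because $d\ge2$, and expand them at their destinations.

We apply this to the following maps. On $\Omega_1$, restrict $\psi$ to closed concentric subcubes filling most of each small cube. Tile $\Omega_2$ by cubes $\mathsf Q$ of vanishing size, and fill most of each $\mathsf Q$ with many disjoint closed cubes of equal size. Send these onto disjoint cubes of vanishing size contained in $O^c$, whose empirical distribution approximates $|\mathsf Q|^{-1}\int_{\mathsf Q}Q_0(x,\cdot)\dif x$. We obtain diffeomorphisms $\Phi_n$ such that $\zeta_1\mathcal C_{\Phi_n}=\mathcal S$ and such that every entry $\int\phi_j(x)\phi_k(\Phi_n(x))\dif x$ of $\mathcal C_{\Phi_n}$ converges to that of $Q_0$.

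Take $\Phi=\Phi_n$ with $n$ large. Then $\|\Pi_R\mathcal C_\Phi\Pi_R-M\|\le\eta$. Using \eqref{mid} for the finitely many $N<N_1$, and \eqref{high} for the others, we get
\[
s_k\big(\mathcal C_\Phi[(9N)^d]\big)\ge R^{-d-2}\qquad\text{if }N\ge R\text{ and }k\le\min\{c_1N^d,N^d/8-2R^d\}.
\]
Given $k\ge R^d$, choose the smallest odd $N$ with $N^d\ge\max\{24,1/c_1\}k$. Then $(9N)^d\le\lambda k$ with $\lambda=\lambda(d,C_0)$, and the lemma follows.\hfill$\square$

\end{document}
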